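# The Minimax Complexity of Sampling Beyond Poincaré Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

Mousavi-Hosseini, Farghly, He, Balasubramanian and Erdogdu analyzed Langevin Monte Carlo under weak Poincaré inequalities. They found that its dependence on the initial error passes from logarithmic to polynomial to exponential as the inequality weakens. We show that this transition binds every algorithm, and we determine its exponents. Consider $L$-smooth targets satisfying a weak Poincaré inequality with a regular rate function $\beta$, and an initialization with $\infty$-Rényi divergence $\Delta_0$. Under mild conditions on the parameters, the minimax query complexity of sampling to total variation error $\varepsilon$ is
$$\Delta_0\,L\,\beta(\varepsilon e^{-\Delta_0})$$
up to subpolynomial factors. The lower bound counts rounds of parallel queries and allows derivatives of all orders. Thus neither momentum, jumps, tempering nor parallelism improves on the time scale of the Langevin diffusion over these classes. We also obtain the sharp exponents in Rényi divergence for Cauchy-type rate functions. Finally, we show that sampling under a log-Sobolev inequality with condition number $\kappa$ takes $\tilde\Omega(\kappa)$ rounds. The lower bounds come from an embedding of Markov chains into smooth potentials that transfers functional inequalities and reveals only local information.

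## 1 Introduction

We study the number of queries to $V$ needed to sample from $\pi\propto e^{-V}$ on $\mathbb R^d$. The benchmark is the Langevin diffusion
$$\mathrm dX_t=-\nabla V(X_t)\,\mathrm dt+\sqrt2\,\mathrm dB_t,$$
whose convergence is governed by functional inequalities. Vempala and Wibisono [VW19] showed that a log-Sobolev inequality (LSI) and smoothness suffice for its discretization, Langevin Monte Carlo (LMC). Chewi et al. [CEL+22] treated the Poincaré inequality (PI) and the Latała–Oleszkiewicz inequalities (LOI), modeled on $V\approx\|x\|^\alpha$ with $\alpha\in[1,2]$. Mousavi-Hosseini et al. [MFH+23] treated weak Poincaré inequalities (WPI). These cover $\alpha\in(0,1)$, Cauchy-type densities with $\nu$ degrees of freedom, and in fact every smooth target.

The guarantees deteriorate along this scale. In terms of the initial error $\Delta_0$, [MFH+23] proved that the diffusion and LMC can need time $\Delta_0^{(2-\alpha)^2/(2\alpha)}$, and time $e^{\Delta_0/\nu}$ in the Cauchy case. These bounds do not match their upper bounds, and they concern one algorithm. The authors suggested turning to other dynamics and called for a complexity theory of the problem. This raises the question behind the whole line of work: *what can the best algorithm achieve, given only smoothness and a functional inequality?*

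We answer it as follows.

- **A minimax formula.** For regular WPIs, the query complexity is $\Delta_0L\beta(\varepsilon e^{-\Delta_0})$ up to subpolynomial factors (Theorem 3).
- **A sharp phase transition for all algorithms.** The optimal power of $\Delta_0$ is $2/\alpha-1$ for every $\alpha\in(0,2]$. For Cauchy-type inequalities the complexity scales as $(e^{\Delta_0}/\varepsilon)^{2/\nu}$ in total variation, and as $(e^{q\Delta_0}/\varepsilon)^{2/\nu}$ in Rényi divergence of order $q\ge2$.
- **No parallel speedup.** All the lower bounds count adaptive rounds, and depend on the total number of queries only through its logarithm. In particular, $\tilde\Omega(\kappa)$ rounds are necessary under an LSI (Theorem 5).

**More related work.** The closest lower bound is due to Zhou and Suzuki [ZS26], who prove that $\Omega(\kappa)$ queries are needed under an LSI by hiding mass in spherical caps. That bound counts queries rather than rounds, at constant initial error and accuracy. Dogariu [Dog26] proves that $\Omega(\log d)$ rounds are needed for strongly log-concave targets, and asks whether the depth must grow with $\kappa$. We settle this for the larger LSI class, where $\tilde O(\kappa)$ rounds suffice [ACV24]. Lower bounds in Fisher information appear in [CGLL23]. Our upper bounds use the proximal sampler [LST21, CCSW22] and the subpolynomial-query samplers of [Ope26, GYH+26]. Weak Poincaré inequalities for the proximal sampler also appear in [DLSS26].

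Several ingredients of our constructions have precedents. Mixing-time lower bounds for sampling a vertex of a graph appear in [CH18], and comparing graph exploration with a tree goes back at least to [CCD+03]. Revealing blocks one at a time is the zero-chain principle of optimization [CDHS20]. Our chain of blocks is a variant of the Fredrickson–Andersen model, and its analysis adapts ideas from kinetically constrained systems [CMRT08]. The variance decomposition for mixtures is in the spirit of [MR02].

**Notation.** We write $R_q(\mu\|\pi)=\frac1{q-1}\ln\mathbb E_\pi[(\mathrm d\mu/\mathrm d\pi)^q]$, $R_\infty(\mu\|\pi)=\ln\|\mathrm d\mu/\mathrm d\pi\|_\infty$, $\operatorname{Osc}(f)=\sup f-\inf f$, and $M=e^{\Delta_0}$. Positive absolute constants $C,c$ may change from line to line. Subscripts such as $C_p$ indicate dependence on a parameter, and $C_0,C_1$ are fixed absolute constants.

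## 2 Weak Poincaré Inequalities and the Complexity of Sampling

**Definition 1.** Let $\beta:(0,1]\to[1/L,\infty)$ be non-increasing. The class $\mathcal P(d,L,\beta,\Delta_0)$ consists of the pairs $(V,\mu_0)$ such that $V\in C^2(\mathbb R^d)$, $\|\nabla^2V\|\le L$, $R_\infty(\mu_0\|\pi)\le\Delta_0$, and
$$\operatorname{Var}_\pi(f)\le\beta(r)\,\mathbb E_\pi\|\nabla f\|^2+r\operatorname{Osc}(f)^2\tag{WPI}$$
for all $r\in(0,1]$ and all bounded smooth $f$. We call $\beta$ *$p$-regular* if $\varphi(u)=\ln(L\beta(e^{-u}))$ is concave and $p$-Lipschitz on $[0,\infty)$.

**Definition 2.** A *$(T,Q)$-sampler* is a randomized algorithm that makes at most $Q$ queries in at most $T$ rounds and then outputs a point. The queries of a round depend only on answers from earlier rounds. A query is either a request for an independent sample from $\mu_0$, or a point $x$, which is answered with the germ of $V$ at $x$. Computation is unrestricted.

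The germ determines $V(x)$ and every derivative that exists at $x$. Our upper bounds use only values and gradients.

**Theorem 3 (Minimax complexity).** Let $\beta$ be $p$-regular, $0<\varepsilon\le1/100$, $\Delta_0\ge C$ and $d\ge2$. Set
$$\mathcal T=\Delta_0\,L\beta(\varepsilon e^{-\Delta_0}).$$

1. For every $\zeta>0$, some sampler has total variation error at most $\varepsilon$ on $\mathcal P(d,L,\beta,\Delta_0)$. It uses one initial sample and at most $C_{p,\zeta}\,\mathcal T\,(d\mathcal T/\varepsilon)^\zeta$ gradient queries.
2. Let $\lambda=\ln(Q\mathcal T/\varepsilon)$, and suppose $d\ge C(\Delta_0+\lambda)$ and $L\beta(1)\ge C\lambda^{14}$. Every $(T,Q)$-sampler with total variation error at most $\varepsilon$ on this class has
$$T\ge c_p\,\mathcal T/\lambda^{16}.$$

Taking $Q=\lceil\mathcal T\rceil$ gives the lower bound on the total number of queries. The condition on $d$ is natural, since Gaussian initializations typically have $\Delta_0=\tilde O(d)$. At constant accuracy, the lower bound holds even when $\mu_0$ is a known isotropic Gaussian.

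The next result treats Rényi divergence and needs no regularity.

**Theorem 4.** Let $q\ge2$, $0<\varepsilon\le1/100$ and $\Delta_0\ge C$. Put $r_-=\varepsilon(e^{-\Delta_0}/8)^q$ and $r_+=\varepsilon(C_1e^{-\Delta_0})^q$.

1. Some sampler achieves $R_q(\cdot\|\pi)\le\varepsilon$ on $\mathcal P(d,L,\beta,\Delta_0)$ with $C\Lambda^3L\beta(r_-)$ queries, where $\Lambda=d+\ln(L\beta(r_-)/r_-)$.
2. Let $\lambda\ge q\Delta_0+\ln(QL\beta(r_+)/\varepsilon)$, $d\ge C\lambda$ and $L\beta(1)\ge C\lambda^7$. Every $(T,Q)$-sampler with this accuracy has $T\ge cL\beta(r_+)/\lambda^7$.

The diffusion time in [MFH+23, Theorem 2] involves $\beta(\varepsilon e^{-q\Delta_0}/4)$. Theorem 4 shows that no algorithm avoids evaluating $\beta$ at this scale.

### 2.1 Examples

For $\alpha\in[1,2]$, the LOI with constant $C_{\mathsf{LOI}}$ states that
$$\mathbb E_\pi f^2-\|f\|_{L^s(\pi)}^2\le C_{\mathsf{LOI}}(2-s)^{2-2/\alpha}\,\mathbb E_\pi\|\nabla f\|^2\qquad\text{for all }s\in(1,2).$$
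Up to constants, this is a PI when $\alpha=1$ and an LSI when $\alpha=2$.

**Theorem 5.** In Definition 1, replace (WPI) by the LOI with constant $\kappa/L$. Let $\Delta_0\ge C$, $\lambda=\ln(Q\kappa\Delta_0)$, $d\ge C(\Delta_0+\lambda)$ and $\kappa\ge C\lambda^9\Delta_0^{2-2/\alpha}$. Every $(T,Q)$-sampler with total variation error at most $1/2$ has
$$T\ge c\,\kappa\,\Delta_0^{2/\alpha-1}/\lambda^{10}.$$
In particular, $c\kappa/\ln^{10}(Q\kappa)$ rounds are needed under an LSI, even when $\Delta_0$ is a constant.

For $\alpha<1$ we use the model rate functions of [CGGR10, MFH+23], which are regular. The table lists the complexities, up to the factors and under the conditions of Theorems 3–5.

| Model tail | Assumption | Complexity |
|---|---|---|
| $\alpha=2$ | LSI | $\kappa$ |
| $1\le\alpha<2$ | LOI | $\kappa\Delta_0^{2/\alpha-1}$ |
| $0<\alpha<1$ | $L\beta(r)=\kappa(1+\ln\frac1r)^{2/\alpha-2}$ | $\kappa\Delta_0^{2/\alpha-1}$ |
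| Cauchy | $L\beta(r)=\kappa r^{-2/\nu}$ | $\kappa(e^{\Delta_0}/\varepsilon)^{2/\nu}$ |
| Cauchy, error in $R_q$ | the same, with $d\le\mathrm{poly}(\lambda)$ | $\kappa(e^{q\Delta_0}/\varepsilon)^{2/\nu}$ |

In the first two rows, the exact proximal sampler with step $1/(3L)$ needs $O_\alpha(\kappa(\Delta_0^{2/\alpha-1}+\ln(\Delta_0/\varepsilon)))$ steps [CCSW22]. The implementation in Appendix A.2 applies to it unchanged.

## 3 The Proximal Sampler under Weak Poincaré Inequalities

Given $X_t$, the proximal sampler draws $Y_t\sim\mathcal N(X_t,\eta I)$. It then draws $X_{t+1}$ from the density proportional to
$$\exp\big(-V(x)-\|x-Y_t\|^2/(2\eta)\big).\tag{1}$$
Let $\mu_t$ be the law of $X_t$.

**Proposition 6.** For $(V,\mu_0)\in\mathcal P(d,L,\beta,\Delta_0)$ and $r\le1/2$, we have $\mathsf{TV}(\mu_K,\pi)\le5rM$ whenever $K\ge C(1+\beta(r)/\eta)\ln(1/r)$.

A direct $\chi^2$ argument gives the error $\sqrt r\,M$, which would square the complexity in the Cauchy case. We avoid this by repeatedly truncating the density. Appendix A proves the proposition and the two upper bounds.

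## 4 Lower Bounds via Hidden Random Walks

On a visible path of length $\ell$, an algorithm needs only $\ell$ steps, while a random walk needs $\ell^2$. Now replace each site by a large set of vertices, and join consecutive sets by random matchings. The graph looks like a regular tree, so the algorithm cannot tell forward from backward. Each branch that it explores is a random walk, and $Q$ branches of length $T$ advance only about $\sqrt{T\ln Q}$ sites. We first show how to realize such graphs as smooth densities.

### 4.1 Embedding a Markov chain in a smooth potential

Fix a large integer $D$ and put $n=D^2$. A *network* has $J$ blocks. Block $j$ is a finite loopless multigraph on a set $S_j$, equipped with:

- a probability vector $m_j$, and edge weights $c_e>0$ with $\sum_{e\ni u}c_e\le m_j(u)$ for every $u$;
- an *origin* $o$ with $m_j(o)\ge e^{-D}$ and, if $J>1$, a non-isolated *key* $\star\ne o$;
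- a type for each edge: *free*, *left* or *right*.

Block 1 has no left edges, and block $J$ has no right edges. In each block we require three sets to be pairwise disjoint: the endpoints of left edges, the endpoints of right edges, and the key together with its neighbors.

Let $m=\bigotimes_jm_j$. In a configuration $\sigma\in\prod_jS_j$, free edges are always *active*. Left edges of block $j$ are active if $\sigma_{j-1}=\star$, and right edges are active if $\sigma_{j+1}=\star$. The Dirichlet form is $\mathcal D=\sum_j\mathcal D_j$, where
$$\mathcal D_j(g)=\mathbb E_{\sigma\sim m}\sum_{e=uv\text{ active in block }j}c_e\big(g(\sigma_{-j},u)-g(\sigma_{-j},v)\big)^2.$$

Place each origin at $z_o=0\in\mathbb R^D$, and every other vertex $u$ at a point $z_u$ of norm 10. The positions are *generic* if $|\langle z_u,z_v\rangle|\le1$ for all distinct $u,v$ in the same block. Define the probability densities
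$$\gamma(x)\propto e^{-n\|x\|^2},\qquad\psi(x)\propto(1-\|x\|^2)_+^n.$$
Let $\psi_u=\psi(\cdot-z_u)$. For $e=uv$, let $\psi_e$ be the average of $\psi(\cdot-z)$ over the segment $[z_u,z_v]$. Set $w_o=\gamma$, and $w_u=\psi_u$ for $u\neq o$. The target on $\mathbb R^{JD}$ is $\pi=\sum_\sigma m(\sigma)\pi_\sigma$, where $\pi_\sigma=\bigotimes_jp_j(\cdot\mid\sigma)$ and, writing $u=\sigma_j$,
$$p_j(\cdot\mid\sigma)=\tfrac12w_u+\tfrac12\psi_u+\tfrac12\sum_{e\ni u\text{ active}}\frac{c_e}{m_j(u)}(\psi_e-\psi_u).\tag{2}$$
Put $V=-\ln\pi$ and $F=\pi/\gamma^{\otimes J}$.

**Proposition 7 (Embedding).** For generic positions, the following hold.

1. $\|\nabla^2V\|\le Cn^2$, $\|\nabla\ln F\|^2\le CJn^2$, and $F\ge\prod_j(m_j(o)/2)$.
2. If $\operatorname{Var}_m(g)\le B\mathcal D(g)+r\operatorname{Osc}(g)^2$ for all $g$, where $B\ge1$ and $r\ge0$, then
$$\operatorname{Var}_\pi(f)\le CnB\,\mathbb E_\pi\|\nabla f\|^2+r\operatorname{Osc}(f)^2.$$

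Neither the Hessian bound nor the loss in part 2 depends on $J$. This is what preserves the exact power of $\Delta_0$.

### 4.2 Traps and slow starts

The first hard family contains a small trap that looks the same as the bulk from inside. A sampler therefore cannot recognize and discard the initial samples that fall in it.

**Proposition 8 (A hidden trap).** Part 2 of Theorem 4 holds. It also holds for $q=1$, with the error measured in total variation.

This loses a power of $\Delta_0$, which is harmless when $\beta$ grows quickly. For slowly growing $\beta$, we force the sampler to cross many corridors in order.

**Proposition 9 (A chain of corridors).** Let $\Delta_0\ge C$, $\lambda\ge\ln(Q\Delta_0)$, $D=\lceil C_0\lambda\rceil$, $J=\lceil\Delta_0/\lambda\rceil$ and $\vartheta=14e^{-\Delta_0/J}$. Let $e^\lambda\ge\ell_1\ge\dots\ge\ell_J\ge C\sqrt\lambda$ be integers, and put $\ell_{J+1}=1$. There is a family of generically embedded networks such that $R_\infty(\gamma^{\otimes J}\|\pi)\le\Delta_0$ and, for $0\le s\le J$,
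$$\operatorname{Var}_m(g)\le C\ell_{s+1}^2\mathcal D(g)+\mathbf 1_{s\ge1}\,\vartheta^{J-s+1}\operatorname{Osc}(g)^2.\tag{3}$$
With $\mu_0=\gamma^{\otimes J}$, every $(T,Q)$-sampler with $T\le c\sum_{j\le J}\ell_j^2/\lambda$ has total variation error above $1/2$ on some member.

Appendix B proves these propositions and deduces the lower bounds in Theorems 3 and 5.

## 5 Conclusion

Over the classes studied here, the cost of sampling is essentially $L$ times the worst-case convergence time of the Langevin diffusion, both sequentially and in parallel. The phase transition found in [MFH+23] is therefore a property of the assumptions, and changing the dynamics does not remove it.

These are minimax statements. Our hard targets are engineered and have Gaussian tails at infinity, and a structured target such as a Student distribution is much easier. A faster heavy-tailed sampler must use information beyond smoothness and a WPI. We have not optimized the logarithmic factors, and the regimes $d\ll\Delta_0$ and $L\beta(1)=O(1)$ remain open.

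## Appendix A: Proofs of the Upper Bounds

### A.1 Proof of Proposition 6

Let $X\sim\pi$ and $Y=X+\sqrt\eta Z$, with $Z$ standard Gaussian. For bounded $f$, put $g(y)=\mathbb E[f(X)\mid Y=y]$. The transition operator $Pf(x)=\mathbb Eg(x+\sqrt\eta Z)$ is reversible, so $\mathrm d\mu_t/\mathrm d\pi=P^tf_0$ with $0\le f_0\le M$.

Since $\nabla Pf(x)=\eta^{-1/2}\mathbb E[Zg(x+\sqrt\eta Z)]$, Cauchy–Schwarz gives $\eta\|\nabla Pf(x)\|^2\le\operatorname{Var}(g(Y)\mid X=x)$. Therefore
$$\eta\,\mathbb E_\pi\|\nabla Pf\|^2\le\operatorname{Var}g(Y)-\operatorname{Var}_\pi Pf\le\operatorname{Var}_\pi f-\operatorname{Var}_\pi Pf.$$
Put $b=\beta(r)/\eta$. Applying (WPI) to $Pf$ gives $(1+b)\operatorname{Var}_\pi Pf\le b\operatorname{Var}_\pi f+r\operatorname{Osc}(f)^2$. By iteration,
$$\operatorname{Var}_\pi P^tf\le e^{-t/(1+b)}\operatorname{Var}_\pi f+r\operatorname{Osc}(f)^2.\tag{4}$$

Let $A_i=2^{-i}M$. We construct functions $g_i$ with $\operatorname{Osc}(g_i)\le A_i$ and $\operatorname{Var}_\pi g_i\le8rA_i^2$. By (4), we may take $g_0=P^{\lceil(1+b)\ln(1/r)\rceil}f_0$.

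Given $g_i$, the function $h=P^{\lceil(1+b)\ln8\rceil}g_i$ has variance at most $2rA_i^2=8rA_{i+1}^2$. Let $g_{i+1}$ be $h$ clipped to the interval of radius $A_i/4$ around its mean. Clipping does not increase variance. The inequality $(|y|-a)_+\le y^2/(4a)$ gives $\|g_{i+1}-h\|_{L^1(\pi)}\le2rA_i$.

After $\lceil\log_2(1/r)\rceil$ stages, the oscillation is at most $rM$ and the clipping errors sum to at most $4rM$. Since $P$ contracts $L^1(\pi)$, the function $P^Kf_0$ is within $5rM$ of a constant in $L^1(\pi)$. It has mean 1, so it is within $10rM$ of 1. ∎

### A.2 Proof of Theorem 3, part 1

Smoothness gives
$$1=\mathbb E_\pi e^{V(X)-V(X-v)}\ge e^{-L\|v\|^2/2}\,\mathbb E_\pi e^{\langle v,\nabla V(X)\rangle}.$$
Multiply by $e^{L\|v\|^2/2}$ and average over $v\sim\mathcal N(0,I/(2L))$ to get $\mathbb E_\pi e^{\|\nabla V\|^2/(4L)}\le2^{d/2}$. We have $\mu_t\le M\pi$, and $\|\nabla V(Y_t)-\nabla V(X_t)\|\le L\sqrt\eta\|Z_t\|$ with $Z_t$ standard Gaussian. So for $\eta\le1/L$, with probability at least $1-\delta$,
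$$\max_{t<K}\|\nabla V(Y_t)\|^2\le CL\big(d+\Delta_0+\ln(K/\delta)\big).\tag{5}$$

We use [GYH+26, Theorem 1], which builds on [Ope26]. Let $U\in C^2(\mathbb R^d)$, $d\ge2$, be $L'$-smooth, and let $e^{-U}$ satisfy an LSI with condition number $\kappa$. For every $\zeta>0$, $\delta<1/4$ and point $y$, that theorem samples to total variation error $\delta$ with at most
$$C_\zeta\,\kappa\big(d+\kappa+\delta^{-1}+\|\nabla U(y)\|^2/L'\big)^\zeta$$
gradient queries.

Take $\eta=1/(3L)$ and $r=\varepsilon/(10M)$. By Proposition 6 and regularity, the exact chain has error at most $\varepsilon/2$ after $K\le C_p\mathcal T\ln(1/\varepsilon)$ steps. The potential in (1) has Hessian between $2LI$ and $4LI$, and its gradient at $Y_t$ is $\nabla V(Y_t)$. Implement each draw with $\kappa=2$ and error $\varepsilon/(4K)$, and stop if (5) fails with $\delta=\varepsilon/4$. By coupling with the exact chain, the total error is at most $\varepsilon$. The cost is at most $C_\zeta K(d+K/\varepsilon)^\zeta$, which gives the claim after decreasing $\zeta$. ∎

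### A.3 Proof of Theorem 4, part 1

Take $r=r_-$ and $\eta=1/(2L\Lambda)$, so that $K\le C\Lambda^2L\beta(r)$. Put $a=\eta^{-1}-L\ge L\Lambda$. Given $Y_t=y$, we sample (1) exactly by rejection. Propose $x\sim\mathcal N(y-\nabla V(y)/a,I/a)$, and accept with probability
$$\exp\big(-V(x)+V(y)+\langle\nabla V(y),x-y\rangle-\tfrac L2\|x-y\|^2\big)\in\big[e^{-L\|x-y\|^2},1\big].$$
On the event (5) with $\delta=r/2$, we have $\|\nabla V(y)\|^2\le CL\Lambda$. By Jensen's inequality, each trial then succeeds with probability at least $c$.

Allow $C\Lambda$ trials per step. If some step fails, which has probability at most $r$, output a fresh sample from $\mu_0$. The output density $g$ relative to $\pi$ satisfies $g\le P^Kf_0+rM\le2M$, and hence $\mathbb E_\pi(g-1)_+\le6rM$. Therefore
$$\mathbb E_\pi g^q\le1+q(2M)^{q-1}\cdot6rM\le1+\varepsilon.\qquad∎$$

## Appendix B: Proofs of the Lower Bounds

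The *tube* of an edge is the closed 1-neighborhood of its segment. A vertex $u$ is *near* a point $y\in\mathbb R^D$ if $\|y-z_u\|\le9$. Lemmas 10–12 are in Appendix C.

### B.1 Proof of Proposition 7

We have $e^{-nt}(1-nt^2)\le(1-t)_+^n\le e^{-nt}$ for $t\ge0$, and $n\mathbb E_\gamma\|x\|^4\le1/2$. So the normalizing constants of $\psi$ and $\gamma$ differ by a factor of at most 2. It follows that $\psi\le2\gamma$ and $\int\|\nabla\psi\|\le Cn$.

**Part 1.** Write $F(x)=\sum_\sigma\prod_jm_j(\sigma_j)h_j(x_j\mid\sigma)$, where $h_j=p_j/\gamma$. The term $\sigma=(o,\dots,o)$ gives the lower bound on $F$.

*Local factorization.* Fix $x$. Call block $j$ left, right or keyed if $x_j$ lies in the tube of a left edge, a right edge, or an edge at $\star$, respectively. By the disjointness requirement and Lemma 10(a), each block has at most one of these properties. Tubes are closed, so the following statements hold throughout a neighborhood of $x$.

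- If $j$ is not left, then $h_j$ does not depend on $\sigma_{j-1}$.
- If $j$ is not right, then $h_j$ does not depend on $\sigma_{j+1}$.
- If $j$ is not keyed, then all terms with $\sigma_j=\star$ vanish, so $\sigma_j$ does not affect its neighbors' factors.

Group each keyed block $j$ with $j+1$ if that block is left, and with $j-1$ if that block is right. Leave the other blocks as singletons. The groups $G$ are disjoint and have at most three blocks. Near $x$ we have $F=\prod_GF_G(x_G)$, where $F_G$ is the corresponding sum over $\sigma_G$. Moreover $F_G\ge(e^{-D}/2)^3$.

*Derivatives of a factor.* Each $h_j$ is a convex combination of 1 and of functions $h=\psi(\cdot-z)/\gamma$ with $\|z\|\le10$. On the support of $h$ we have $\|y\|\le11$, so $h\le2e^{121n}$. Put $t=1-\|y-z\|^2$, and use $t^{n-2}\le e^{800}(t^n+e^{-400n})$. For $i=1,2$, this gives
$$\|\nabla^ih(y)\|\le Cn^it^{n-2}e^{n\|y\|^2}\le Cn^i\big(h(y)+e^{-279n}\big).$$
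The outer bound passes to $h_j$. The product rule over at most three blocks yields
$$\|\nabla^iF_G\|\le Cn^i(F_G+e^{-37n})\le Cn^iF_G.$$
Thus $\|\nabla\ln F_G\|\le Cn$ and $\|\nabla^2\ln F_G\|\le Cn^2$. The Hessian of $\ln F$ at $x$ is block diagonal over the groups, and part 1 follows.

**Part 2.** Suppose two probability densities $\xi,\xi'$ have overlap $\int\min(\xi,\xi')\ge\tau$. Integrating $(a-a')^2\le2(f-a)^2+2(f-a')^2$ against their minimum gives
$$(\mathbb E_\xi f-\mathbb E_{\xi'}f)^2\le\tfrac2\tau\big(\operatorname{Var}_\xi f+\operatorname{Var}_{\xi'}f\big).\tag{6}$$

The densities $\gamma$ and $\psi$ are $2n$-strongly log-concave. Each $\psi_e$ is the convolution of $\psi$ with the uniform law on a segment of length at most 20. So all of them have Poincaré constant at most $C$.

Translating $\psi$ by at most $c/n$ changes it by at most $1/2$ in total variation. Hence $\psi_e$ and $\psi_u$ have overlap at least $c/n$ when $u\in e$. Since $\psi\le2\gamma$, every component of the mixture (2) has overlap at least $c/n$ with $w_u$, and $w_u$ has weight at least $1/2$. Centering $f$ at $\mathbb E_{w_u}f$ and using (6) shows that $p_j(\cdot\mid\sigma)$ has Poincaré constant at most $Cn$. By tensorization, so does any product of these factors.

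Put $g(\sigma)=\mathbb E_{\pi_\sigma}f$. Then $\operatorname{Osc}(g)\le\operatorname{Osc}(f)$, and
$$\operatorname{Var}_\pi f\le Cn\,\mathbb E_\pi\|\nabla f\|^2+\operatorname{Var}_mg.$$
It remains to prove $\mathcal D(g)\le Cn\,\mathbb E_\pi\|\nabla f\|^2$.

For an active edge $e\ni\sigma_j$, form $\xi_{\sigma,e}$ from $\pi_\sigma$ by replacing factor $j$ with $\psi_e$, and factors $j\pm1$ with $w_{\sigma_{j\pm1}}$. This measure is the same for the configurations at the two ends of $e$. By (2),
$$\pi_\sigma\ge\frac18\sum_{e\ni\sigma_j\text{ active}}\frac{c_e}{m_j(\sigma_j)}\,\xi_{\sigma,e}.$$
Let $f_{\sigma,j}$ be the average of $f$ under $\pi_\sigma$ over all blocks except $j-1,j,j+1$. By Jensen's inequality,
$$\begin{aligned}\mathcal D_j(g)&\le2\,\mathbb E_{\sigma\sim m}\sum_{e\ni\sigma_j\text{ active}}\frac{c_e}{m_j(\sigma_j)}\big(\mathbb E_{\xi_{\sigma,e}}f-g(\sigma)\big)^2\\&\le16\,\mathbb E_{\sigma\sim m}\operatorname{Var}_{\pi_\sigma}f_{\sigma,j}\le Cn\sum_{|i-j|\le1}\mathbb E_\pi\|\nabla_if\|^2.\end{aligned}$$
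Summing over $j$ finishes the proof. ∎

**Rescaling and padding.** Dilate $\pi$ and $\mu_0$ so that the Hessian bound becomes $L$. This multiplies the coefficient of $\mathbb E_\pi\|\nabla f\|^2$ by $Cn^2/L$. Then multiply both measures by $\mathcal N(0,I/L)$ to reach dimension $d$. By the law of total variance, this preserves (WPI) when $\beta\ge1/L$. Neither operation affects the oracle problem. For $D=\lceil C_0\lambda\rceil$, the net effect is that
$$\text{a discrete coefficient }B\ge1\text{ becomes the coefficient }C\lambda^6B/L.\tag{7}$$

### B.2 Reduction to the exploration of a tree

Put $k=D=\lceil C_0\lambda\rceil$ and $N=\lceil e^{6\lambda}\rceil$. The *lift* of a multigraph replaces each vertex by a *fiber* of $N$ vertices. It replaces each edge by a *bundle* of $k$ independent uniform perfect matchings between the two fibers. All non-origin positions are independent and uniform on the sphere of radius 10.

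Both constructions have $Q,J\le e^\lambda$ and at most $e^{10\lambda}$ vertices. We take $C_0$ large, and then $\lambda$ is large because $\Delta_0\ge C$. Call an event *negligible* if its probability is at most $e^{-2\lambda}/10$. A realization is *good* if its positions are generic and every bundle satisfies Lemma 11. By Lemmas 10(d) and 11, failure to be good is negligible. The hard families consist of the good realizations.

**Locality.** Assume the positions are generic. Apart from the known Gaussian terms, a piece of (2) affects the germ of $\pi$ at $x$ only if its support contains $x_j$. By Lemma 10(b), the germ is therefore determined by the vertices near each $x_j$ and the edges at those vertices. Here a vertex comes with its mass. An edge comes with its weight, its type, the positions of its endpoints, and whether they are $o$ or $\star$.

Left edges of block $j$ can be ignored unless $x_{j-1}$ is near the key or one of its neighbors. Otherwise they are inactive in every nonvanishing term. The same holds for right edges and $x_{j+1}$.

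**Simulation.** A simulator maintains a set of *known* vertices, whose positions it has been told. To answer a query $x$, it *opens* the vertices near each $x_j$ that were known at the start of the round. Opening a vertex reveals its relevant edges and makes their endpoints known. The simulator then computes the germ as if no other vertex were near. It stops with an arbitrary output if a query would open more than six vertices in one block, which cannot happen for generic positions.

Given the graph and the simulated history, the positions of unknown vertices remain independent and uniform. By Lemma 10(d), the probability that some query or the output is near a vertex unknown at that time is at most $(Q+1)e^{10\lambda}e^{-D/20}$. This is negligible. Outside this event, the simulated answers on a good realization are correct.

**The tree model.** Expose the matchings only as vertices are opened. Call a vertex *touched* if it has been opened, sampled, or reached by an exposed matching edge. In each block, at most $CkQ$ vertices are touched. A newly exposed edge ends at a uniform vertex among those still unmatched in its matching. So it hits a touched vertex with probability at most $CkQ/N$, and the same holds for a uniform sample from a fiber.

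The total probability of such a hit is at most $CJ(kQ)^2/N$, which is negligible. We may therefore work in the *tree model*, where every new matching edge and every sample leads to a uniform untouched vertex of the appropriate fiber.

### B.3 Proof of Proposition 8

**Construction.** Put $\ell=\lfloor\sqrt{cL\beta(r_+)}/\lambda^3\rfloor$ and $\rho_0=\varepsilon(3200/M)^q$. Take a simple 4-regular graph $X$ with spectral gap at least $c$. Such graphs exist for every sufficiently large size [Fri08].

Replace one vertex of $X$ by a path $y_0,\dots,y_{2\ell}$ with doubled edges. Attach two of the old edges to $y_0$ and the other two to $y_{2\ell}$. The resulting multigraph $H$ is 4-regular. Choose the size of $X$ so that
$$\rho:=(2\ell+1)/|H|\in[\rho_0,2\rho_0].$$

The network has one block, and all its edges are free. It consists of the lift of $H$ and an origin joined to one vertex $v_0$ over $y_\ell$. Every vertex has mass $\omega=1/(|H|N+1)$. Lifted edges have weight $\omega/(8k)$, and $ov_0$ has weight $\omega/2$.

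**The functional inequality.** Let $\bar g$ be the function on $H$ given by the fiber averages of $g$, and let $W=\sum_{xy\in E(H)}(\bar g(x)-\bar g(y))^2$. By Lemma 11, both $W/|H|$ and the average variance within fibers are at most $C\mathcal D(g)$. Put
$$\Omega=\max_i\big(\bar g(y_i)-\bar g(y_0)\big)^2\le\min\{2\ell W,\operatorname{Osc}(g)^2\}.$$
Regard $\bar g$ as a function on $X$ by identifying the replaced vertex with $y_0$, and let $g_*$ be its mean on $X$. The spectral gap gives $\sum_X(\bar g-g_*)^2\le C(W+\Omega)$. Consequently
$$\sum_i(\bar g(y_i)-g_*)^2\le(2\ell+1)\min\{C(W+\Omega),\operatorname{Osc}(g)^2\}.$$
The origin contributes $\omega(g(o)-g_*)^2\le4\mathcal D(g)+2\omega(g(v_0)-g_*)^2$. Altogether,
$$\operatorname{Var}_mg\le C\ell^2\mathcal D(g)\qquad\text{and}\qquad\operatorname{Var}_mg\le C\mathcal D(g)+C\rho\operatorname{Osc}(g)^2.$$
Choose $C_1$ so that the last coefficient $C\rho$ is at most $r_+$. By (7), the first inequality gives (WPI) for $r<r_+$, and the second gives it for $r\ge r_+$.

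**The initialization.** Let $\delta=\rho M/100$, so that $\delta\le64\varepsilon<1$. With probability $1-\delta$, draw a uniform vertex $v$ of the lift. With probability $\delta$, draw $v$ uniformly from the fibers over $\{y_i:|i-\ell|\le\ell/4\}$. Let $\mu_0=\mathbb E\psi_v$. Since $\pi\ge\frac\omega2\sum_{v\ne o}\psi_v$,
$$\mathrm d\mu_0/\mathrm d\pi\le4(1+12\delta/\rho)\le M.$$

**The test.** Call a lifted edge a *bulk edge* if neither endpoint lies over the path. Let $A$ be the complement of the union of the tubes of bulk edges. Only the origin and the fibers over the path and its four neighbors contribute mass to $A$. Hence $\pi(A)\le2\rho$.

Suppose $T\le\ell^2/500$. Run the simulator with $o$ and $v_0$ known and touched from the start, and reveal the vertex behind each initial sample. In the tree model, every sample shows a fresh uniform position. Every newly opened lifted vertex shows an unordered set of $4k-1$ fresh positions, or $4k$ at a root. Thus the transcript is independent of the projections of the vertices to $H$.

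Condition on the transcript, which includes the output. Consider the first-discovered non-origin vertex near the output, if there is one. Its root is either $v_0$ or an initial sample. So with probability at least $\delta$, the root lies over some $y_i$ with $|i-\ell|\le\ell/4$. The branch from the root projects to a non-backtracking random walk of length at most $T$. By Lemma 12, such a walk stays on the path with probability at least $1/2$.

If the vertex lies over the path, or if there is no such vertex, then the output belongs to $A$ by Lemma 10(b,c), outside negligible events. Since $e^{-2\lambda}\le\delta/4$, some good realization satisfies
$$a:=\mathbb P(\text{output}\in A)\ge\delta/4=\rho M/400,\qquad b:=\pi(A)\le2\rho.$$

For $q=1$, the total variation error is at least $a-b\ge\rho M/800\ge4\varepsilon$. For $q\ge2$, we have $a/b\ge M/800\ge4$, so $(a/b)^{q-1}\ge2q$. Data processing then gives
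$$e^{(q-1)R_q}\ge a(a/b)^{q-1}+1-qa\ge1+\rho(M/800)^q\ge1+4^q\varepsilon>e^{(q-1)\varepsilon}.$$
In both cases, an accurate sampler needs $T>\ell^2/500$. ∎

### B.4 Proof of Proposition 9

**Construction.** Put $\theta=2e^{-\Delta_0/J}$, so that $\vartheta=7\theta$. Since $\min\{\Delta_0,\lambda/2\}\le\Delta_0/J\le\lambda$, we have $\theta\ge e^{-D}$ and $\vartheta\le1/100$. Block $j$ is
$$o\;-\;a_1\;\overset{\text{left}}{-}\;a_2\;-\;a_3\;-\;[\text{corridor}]\;-\;b_1\;-\;b_2\;-\;\star.$$
The corridor is the lift of a path, with fibers called layers $0,\dots,2\ell_j$. The vertex $a_3$ is joined to all of layer 0, and $b_1$ to all of the last layer. The displayed edges are free, except for $a_1a_2$. In addition, right edges join $b_1$ to $o$, to $a_3$, and to every corridor vertex. In block 1 the left edge is made free, and in block $J$ the right edges are deleted.

The six named non-key vertices have mass $\theta$ each. Each corridor vertex has mass $\omega=\theta/((2\ell_j+1)N)$, and the key has mass $1-\vartheta$. An edge has weight $\theta/5$, $\omega/5$ or $\omega/(5k)$ according as it has zero, one or two endpoints in the corridor. These choices meet the requirements of Section 4.1. Proposition 7 gives $R_\infty(\gamma^{\otimes J}\|\pi)\le J\ln(2/\theta)=\Delta_0$.

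**One block.** For a function $g$ on $S_j$, let $\mathcal E(g)$ be the sum of $c_e(g(u)-g(v))^2$ over the active edges. We claim that
$$\sum_um_j(u)\big(g(u)-g(\star)\big)^2\le\begin{cases}C\mathcal E(g)&\text{if the right edges are active},\\C\ell_j^2\mathcal E(g)&\text{if }a_1a_2\text{ is active}.\end{cases}\tag{8}$$
In the first case, route $a_1$ through $o$, route $a_2$ through $a_3$, and use the right edges to reach $b_1$. Every vertex reaches $\star$ in at most four steps, and every edge carries mass at most $C$ times its weight.

In the second case, Lemma 11 bounds the contribution of the variances within layers by $C\mathcal E(g)$. It also reduces the layer averages to a path with $O(\ell_j)$ edges, each of weight at least $c\theta/\ell_j$. The non-key mass is $7\theta$, so Cauchy–Schwarz along this path gives the claim.

**Proof of (3).** First condition on $\sigma_J=\star$. For $j<J$, put $g_j=\mathbb E[g\mid\sigma_1,\dots,\sigma_j,\sigma_J=\star]$ and $v_j=\mathbb E\operatorname{Var}_{\sigma_j}g_j$, and set $v_J=0$. Then $\operatorname{Var}(g\mid\sigma_J=\star)=\sum_jv_j$. For $j\le J-2$, Cauchy–Schwarz applied to the covariance with $\mathbf 1_{\sigma_{j+1}=\star}$ gives
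$$\big(g_j-g_{j+1}|_{\sigma_{j+1}=\star}\big)^2\le\frac\vartheta{1-\vartheta}\operatorname{Var}_{\sigma_{j+1}}g_{j+1}.$$
Convexity of the variance and the first case of (8) now give, for all $j<J$,
$$v_j\le2\,\mathbb E\big[\operatorname{Var}_{\sigma_j}g\mid\sigma_{j+1}=\sigma_J=\star\big]+\frac{2\vartheta}{1-\vartheta}v_{j+1}\le C\mathcal D_j(g)+\tfrac12v_{j+1}.$$
Summing over $j$ yields $\operatorname{Var}(g\mid\sigma_J=\star)\le C\mathcal D(g)$.

Next let $\iota$ be the index of the rightmost key, with $\iota=0$ if there is none. Put $g_*=\mathbb E[g\mid\sigma_J=\star]$ and $W_i=\mathbb E[(g-g_*)^2\mathbf 1_{\iota=i}]$. We have just shown that $W_J\le C\mathcal D(g)$.

If $\iota=i<J$, then $a_1a_2$ is active in block $i+1$. Changing $\sigma_{i+1}$ to $\star$ produces a configuration with $\iota=i+1$. By the second case of (8),
$$W_i\le C\ell_{i+1}^2\mathcal D_{i+1}(g)+\frac{2\vartheta}{1-\vartheta}W_{i+1}.$$
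Hence $\sum_{i\ge s}W_i\le C\ell_{s+1}^2\mathcal D(g)$. Finally, $\mathbb P(\iota<s)=\vartheta^{J-s+1}$ for $s\ge1$. This proves (3).

**Counting rounds.** Divide the rounds into $J$ phases, where phase $j$ has $T_j=\lfloor\ell_j^2/(2000\lambda)\rfloor$ rounds. At the start of phase $j$, give the simulator:

- the blocks $1,\dots,j-1$ in full;
- in block $j$, the vertices $o,a_1,a_2,a_3$ and layer 0, with the edges among them;
- in later blocks, only $o$, $a_1$ and the edge between them.

Opening a corridor vertex of block $j$ reveals its matching edges. The phase *fails* if a vertex of layer $2\ell_j$ becomes known.

Until a failure, $b_2$ and $\star$ are unknown in all blocks $i\ge j$. By locality, the right edges of these blocks and the left edges of blocks $i>j$ are irrelevant. So the simulator has all the information required in Appendix B.2.

Consider phase $j$ in the tree model, where the explored forest is rooted in layer 0. Call a vertex *deep* if it or one of its ancestors lies in layer $\ell_j$. Modify the model so that the children of deep vertices always have fresh positions, and their layers range over $\mathbb Z$ with no boundary. The two models agree until a deep vertex reaches layer 0 or layer $2\ell_j$.

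In the modified model, the directions of the edges below a deep vertex do not affect the transcript, so they can be drawn after the run. The branch from a first deep vertex to any descendant is then a non-backtracking random walk. Its length is at most $T_j$, since only vertices known at the start of a round are opened. By Lemma 12 and a union bound, the probability that some phase fails is at most $CJkQe^{-6\lambda}$, which is negligible.

Thus, except with probability $e^{-2\lambda}$, the realization is good and the last block of the output is not near its key. Under $\pi$, that block is near its key with probability at least $1-8\theta>0.9$. Some good realization therefore has error above $1/2$. Finally, $\sum_jT_j\ge c\sum_j\ell_j^2/\lambda$. ∎

### B.5 Proof of Theorem 3, part 2

Put $u=\Delta_0+\ln(1/\varepsilon)$. Then $\mathcal T=\Delta_0e^{\varphi(u)}$ and $\varphi(u)\le\lambda$.

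**The case $\Delta_0<\lambda^2$.** Apply Proposition 8 with $q=1$, and with $\lambda+\Delta_0\le2\lambda^2$ in place of $\lambda$. Since $\varphi$ is $p$-Lipschitz,
$$T\ge cC_1^{-p}e^{\varphi(u)}/\lambda^{14}\ge c_p\mathcal T/\lambda^{16}.$$

**The case $\Delta_0\ge\lambda^2$.** Apply Proposition 9 with $\ell_j=\lfloor\sqrt{cL\beta(\vartheta^{J-j+1})}/\lambda^3\rfloor$. The dimension is $JD\le C(\Delta_0+\lambda)$.

To verify (WPI) at $r$, take the largest $s\in\{1,\dots,J\}$ with $\vartheta^{J-s+1}\le r$, or $s=0$ if there is none. If $s<J$, then $r<\vartheta^{J-s}$, so $C\lambda^6\ell_{s+1}^2\le L\beta(r)$. If $s=J$, the same inequality follows from the assumption on $\beta(1)$. By (3) and (7), the targets belong to the class. Hence
$$T\ge c\lambda^{-7}\sum_{i=1}^JL\beta(\vartheta^i).$$

At least $J/\lambda\ge\Delta_0/\lambda^2$ indices satisfy $i\ge(1-1/\lambda)J$. We have $J\le2\Delta_0/\lambda$ and $u\le\Delta_0+\lambda$, so each of these indices satisfies
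$$\ln(1/\vartheta^i)\ge(1-1/\lambda)(\Delta_0-J\ln14)\ge(1-8/\lambda)u.$$
Concavity and $\varphi(0)\ge0$ give $\varphi((1-8/\lambda)u)\ge\varphi(u)-8$. Therefore $T\ge c\mathcal T/\lambda^9$. ∎

For constant $\varepsilon$, the first case can instead use Proposition 9 with $\lambda+\Delta_0$ in place of $\lambda$, so that $J=1$. This justifies the remark on Gaussian initialization after Theorem 3.

### B.6 Proof of Theorem 5

Use Proposition 9 with all $\ell_j=\ell$. By (3) with $s=0$, the target has Poincaré constant at most $Cn\ell^2$. The Gaussian LSI and Proposition 7 give
$$\operatorname{Ent}_\pi(f^2)=\operatorname{Ent}_{\gamma^{\otimes J}}(f^2F)-\mathbb E_\pi[f^2\ln F]\le\mathbb E_\pi\|\nabla f\|^2+CJn\,\mathbb E_\pi f^2.$$
Rothaus' lemma [BGL14] states that $\operatorname{Ent}(f^2)\le\operatorname{Ent}((f-\mathbb Ef)^2)+2\operatorname{Var}f$. It yields an LSI with constant $CJn^2\ell^2$. After rescaling and padding,
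$$LC_{\mathsf{PI}}\le C\lambda^6\ell^2,\qquad LC_{\mathsf{LSI}}\le CJ\lambda^8\ell^2.$$

For $s\in(1,2)$ we have
$$\mathbb Ef^2-\|f\|_s^2\le\min\{\operatorname{Var}f,\,(2-s)\operatorname{Ent}(f^2)\}.$$
The first bound follows from $\|f\|_s\ge|\mathbb Ef|$. The second follows from the tangent at $t=1/2$ to the convex function $t\mapsto\ln\|f\|_{1/t}$.

With $a=2-2/\alpha$, the geometric mean of the two bounds gives
$$LC_{\mathsf{LOI}}\le LC_{\mathsf{PI}}^{1-a}C_{\mathsf{LSI}}^a\le C\lambda^8J^a\ell^2.$$
Choose $\ell=\lfloor\sqrt{c\kappa/(\lambda^8J^a)}\rfloor$, which is at least $C\sqrt\lambda$ by assumption. The targets then belong to the class, and Proposition 9 gives
$$T\ge cJ\ell^2/\lambda\ge c\kappa\Delta_0^{1-a}/\lambda^{10}.\qquad∎$$

## Appendix C: Auxiliary Lemmas

**Lemma 10.** For generic positions, (a)–(c) hold within each block.

- (a) Edges with no common endpoint have disjoint tubes.
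- (b) Every point of a tube is near an endpoint of its edge. At most six vertices are near any point.
- (c) If $o\notin e$, then a point in the tube of $e$ is near no vertex other than $o$ and the endpoints of $e$.
- (d) Let $z$ be uniform on the sphere of radius 10. It is near a fixed point with probability at most $e^{-D/20}$. For a fixed $z'$ of norm 10, $\mathbb P(|\langle z,z'\rangle|>1)\le2e^{-D/20000}$.

*Proof.* For distinct non-origin vertices, $\|\sum_it_iz_i\|^2\ge100\sum_it_i^2-(\sum_i|t_i|)^2$. In (a), one of the two edges avoids $o$, so the squared distance between the segments is at least 46. In (c), the squared distance from the segment to any other non-origin vertex is at least 146.

For (b), segments have length at most $\sqrt{202}$, and $1+\sqrt{202}/2<9$. Non-origin vertices have pairwise squared distances at least 198. If $s$ of them are near one point, then $81\ge99(1-1/s)$, so $s\le5$.

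For (d), a uniform unit vector has first coordinate at least $t$ with probability at most $e^{-Dt^2/2}$. If $\|y-z\|\le9$, then the cosine of the angle between $y$ and $z$ is at least $\sqrt{0.19}$. ∎

**Lemma 11.** With probability at least $1-2Ne^{-k/32}$, a bundle has the following property. For all functions $g,g'$ on its two fibers, with means $\bar g,\bar g'$,
$$\frac1{kN}\sum_{uv}\big(g(u)-g'(v)\big)^2\ge(\bar g-\bar g')^2+\tfrac12\big(\operatorname{Var}g+\operatorname{Var}g'\big).$$

*Proof.* Let $P_1,\dots,P_k$ be the permutation matrices of the bundle. The matrices $P_i-\mathbf 1\mathbf 1^\top/N$ are independent, centered, and of norm at most 1. Apply the matrix Hoeffding inequality [Tro12, Theorem 1.3] to their self-adjoint dilations. Their average has norm at most $1/2$ with the stated probability. Expanding the square gives the claim. ∎

**Lemma 12.** Join consecutive sites of $\mathbb Z$ by $k'\ge2$ parallel edges. Let $Z_t$ be the displacement of a non-backtracking random walk, with or without a prescribed incoming edge. For $\ell\ge4$,
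$$\mathbb P\Big(\max_{t\le T}|Z_t|\ge\ell/2\Big)\le2e^{-\ell^2/(288T)}.$$

*Proof.* The steps satisfy $\mathbb E[\xi_t\mid\text{past}]=a\xi_{t-1}$ with $a=1/(2k'-1)\le1/3$, where $\xi_0=0$ if there is no incoming edge. Thus $(1-a)Z_t+a(\xi_t-\xi_0)$ is a martingale with increments bounded by 2. Its absolute value is at least $\ell/6$ whenever $|Z_t|\ge\ell/2$. The maximal Azuma inequality finishes the proof. ∎
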